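\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.54cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\PS}{\textup{\textsf{PSPACE}}}
\newcommand{\prob}[2]{\textup{\textsc{AchievementPos}(#1,#2)}}

\title{A one-gadget hardness proof for achievement positional games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an achievement positional game, Left and Right alternately pick vertices, and race to fill a blue edge and a red edge respectively. Galliot and S\'enizergues proved that deciding whether Left wins as the first player is \PS-complete when all edges have size 2 or 3, even if the two colors have the same edges of size 3. They deduced that the Maker-Maker game on 3-uniform hypergraphs is \PS-complete after one round of play. We give a short proof of both results, directly from quantified Boolean formulas. A single five-vertex gadget handles existential variables, universal variables and clauses. Any departure from the intended play loses within two moves of the opponent, and there is no endgame to analyze.
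\end{abstract}

\section{Introduction}\label{sec:intro}

\indent\textbf{Positional games.} In the \textit{Maker-Maker} game, which goes back to Hales and Jewett \cite{HJ}, two players alternately pick the vertices of a hypergraph, and the first to own a whole edge wins. In the \textit{Maker-Breaker} game, only one player tries to own an edge, and the other wins by preventing it. Schaefer \cite{Schaefer} showed that Maker-Breaker games are \PS-complete with edges of size at most 11. They are now known to be tractable with edges of size at most 3 \cite{MB3} and \PS-complete on 4-uniform hypergraphs \cite{MB4}. Maker-Maker games are also \PS-complete with edges of size at most 4 \cite{MM4}, and indeed on 4-uniform hypergraphs \cite{MB4}. To our knowledge, their complexity for edges of size at most 3 is open.

\bigskip

\indent\textbf{Unified achievement games.} Galliot and S\'enizergues \cite{GS} defined \textit{achievement positional games}, where each player has a separate family of winning sets: blue edges for Left and red edges for Right. These games describe, among other things, all positions that arise during a Maker-Maker game. The main complexity result of \cite{GS} is \PS-completeness for edges of size 2 or 3, under the restriction that the 3-edges are common to both colors. This restriction is what transfers the result to Maker-Maker positions on 3-uniform hypergraphs. It is not met by the earlier reduction in the extended abstract \cite{GSabs}, nor by the reduction in \cite{MM4}, whose red edges all have size 2.

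The proof in \cite{GS}, the only one we know of, uses two different ten-vertex gadgets for the variables, a third gadget for the clauses, and switches that control who has the move in a separate endgame. Its analysis also relies on lemmas about dominated and greedy moves.

\bigskip

\indent\textbf{Objectives and results.} We prove the same theorem with one gadget, made of five vertices and four families of edges. The analysis consists of two short claims, which only involve threats to win in one move and which treat the two players identically. The only outside result used is the \PS-completeness of quantified Boolean formulas.

Several ideas are taken from \cite{GS}: simulating a quantified formula by sequences of forced moves, called \textit{regular play}; obliging a player to make threats by giving the opponent a two-move win; punishing premature moves with \textit{trap-edges}; and using two vertices picked in advance to obtain 2-edges of a single color. The simplification has two sources. First, a clause is tested by the very gadget that sets a variable: a player can get through a gadget only by owning one of its \textit{keys}, and the keys of a clause are its literals. Second, our trap-edges come in pairs, so that they provide the two-move win by themselves and refute every irregular move at once.

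Section \ref{sec:prelim} fixes the terminology, Section \ref{sec:main} contains the proof, and Section \ref{sec:conclusion} discusses its limits.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

An \textit{achievement positional game} is a triple $(V,E_L,E_R)$, where $V$ is a finite set of vertices and $E_L,E_R$ are families of nonempty subsets of $V$, the \textit{blue} and \textit{red edges}. Left and Right alternately pick an unpicked vertex, which they then \textit{own}. Left wins as soon as he owns all the vertices of a blue edge, and Right wins as soon as she owns all the vertices of a red edge. If the vertices run out first, the game is drawn. The Maker-Maker game on a hypergraph $(V,E)$ is the game $(V,E,E)$, and we call its first player Left.

Consider a position of the Maker-Maker game on a 3-uniform hypergraph. An edge is \textit{dead} if each player owns one of its vertices. A player \textit{threatens} an unpicked vertex $v$ if some edge consists of $v$ and two vertices of that player. Suppose that the player to move has no threat. If the opponent threatens a vertex $v$, then picking $v$ is \textit{forced}: after any other move, the opponent picks $v$ and wins. If the opponent threatens two different vertices, then every move loses.

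\subsection{Decision problems}

As in \cite{GS}, \prob{$p$}{$q$} asks whether Left, moving first, has a winning strategy in a given game whose blue and red edges have size at most $p$ and $q$ respectively. A play lasts at most $|V|$ moves, so a depth-first search of the game tree solves this problem, from any position, in polynomial space.

We reduce from \textsc{QBF}, which asks whether a given formula
\[
\Phi \;=\; \exists x_1\, \forall x_2 \,\cdots\, \exists x_{n-1}\, \forall x_n \;\; \Gamma_1 \wedge \cdots \wedge \Gamma_m
\]
is true. Here $n \geq 2$ is even, $m \geq 1$, and each clause $\Gamma_j$ is a disjunction of literals among $x_1,\bar x_1,\ldots,x_n,\bar x_n$, which we view as a set. This problem is \PS-complete \cite{SM} (unused variables can be inserted to make the quantifiers alternate). Let two players, Satisfier and Falsifier, assign $x_1,\ldots,x_n$ in turn, with Satisfier starting. If $\Phi$ is true, then Satisfier has a strategy that makes every clause true. Otherwise, Falsifier has a strategy that makes some clause false.

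\section{\prob{3}{3} is \PS-complete}\label{sec:main}

\begin{theorem}[Galliot and S\'enizergues \cite{GS}]\label{thm:main}
\prob{3}{3} is \PS-complete, even for games in which every edge has size 2 or 3 and the blue edges of size 3 are exactly the red edges of size 3.
\end{theorem}

\begin{corollary}[\cite{GS}]\label{cor:main}
Given a 3-uniform hypergraph and the first move of each player in the Maker-Maker game, it is \PS-complete to decide whether the first player can force a win from the resulting position.
\end{corollary}

Both statements come from the following reduction.

\begin{proposition}\label{prop:main}
From an instance $\Phi$ of \textup{\textsc{QBF}}, one can build in polynomial time a 3-uniform hypergraph $H$ and two vertices $b_0,c_0$ with the following property. In the Maker-Maker game on $H$, once Left has picked $b_0$ and Right has picked $c_0$, Left has a winning strategy if $\Phi$ is true, and Right has one if $\Phi$ is false.
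\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}, assuming Proposition \ref{prop:main}]
Membership in \PS{} was noted above, and hardness in Corollary \ref{cor:main} is immediate. Write $H=(V,E)$. The position after $b_0$ and $c_0$ is the achievement positional game on $V\setminus\{b_0,c_0\}$, with Left to move, given by
\[
E_L=\{e\setminus\{b_0\} \mid e\in E,\ c_0\notin e\}, \qquad E_R=\{e\setminus\{c_0\} \mid e\in E,\ b_0\notin e\}.
\]
Its edges have size 2 or 3. In either color, those of size 3 are the edges of $H$ that avoid $b_0$ and $c_0$.
\end{proof}

It remains to prove Proposition \ref{prop:main}.

\subsection{Idea of the construction}

The game is divided into phases, which Left and Right lead alternately. The leader of Phase $i$ must pick one vertex of a pair $\{x_i,\bar x_i\}$, and must do so with a threat. This is possible exactly when the leader owns a key of that phase. Four forced moves then give the other vertex of the pair to the opponent and pass the lead.

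The first $n$ phases assign the variables, and a literal is true when Left owns it. After that, Left leads one phase per clause, whose keys are the literals of the clause, while Right's phases only return the lead to him. If Left gets through all the clauses, then Right meets a phase that has no key, and loses.

\subsection{Definition of the game}

Let $N=n+2m$. For $1\le i\le N+1$, let $X_i=\{x_i,\bar x_i\}$ be a pair of vertices. For $i \leq n$, we identify these vertices with the literals of the same name. The vertex set of $H$ is the disjoint union of
\[
V_0=\{b_0,c_0\},\qquad V_i=X_i\cup\{a_i,b_i,c_i\}\quad(1\le i\le N),\qquad V_{N+1}=X_{N+1}.
\]
For $1\le i\le N$, let $Y_i=X_{i+1}\cup\cdots\cup X_{N+1}$, and define the set of \textit{keys} of Phase $i$ by
\[
K_i=\begin{cases}
\Gamma_j & \text{if } i=n+2j-1 \text{ with } 1\le j\le m,\\
\varnothing & \text{if } i=N,\\
\{b_{i-1}\} & \text{otherwise.}
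\end{cases}
\]
The edge set of $H$ is $E_1\cup\cdots\cup E_N$, where $E_i=G_i\cup A_i\cup B_i\cup C_i$ and
\begin{align*}
G_i&=\big\{\{x_i,\bar x_i,w\} \mid w\in K_i\big\}, &
A_i&=\big\{\{c_{i-1},a_i,w\} \mid w\in X_i\cup Y_i\big\},\\
B_i&=\big\{\{a_i,b_i,w\} \mid w\in X_i\big\}, &
C_i&=\big\{\{c_{i-1},c_i,w\} \mid w\in \{b_i\}\cup Y_i\big\}.
\end{align*}
The edges of $A_i$ and $C_i$ with $w\in Y_i$ are the trap-edges. The hypergraph $H$ is 3-uniform, has $5N+4$ vertices and $O(N^2)$ edges, and is built in polynomial time. The definitions show that, for every $j$:
\begin{quote}
$(\ast)$\quad An edge of $E_j$ has at most one vertex in $V_0\cup\cdots\cup V_{j-1}$. This vertex is a key for an edge of $G_j$, it is $c_{j-1}$ for an edge of $A_j\cup C_j$, and there is none for an edge of $B_j$.
\end{quote}

\subsection{Regular play}

The \textit{leader} of Phase $i$ is Left if $i$ is odd, and Right if $i$ is even. When $i$ is fixed, we write $P$ for the leader and $Q$ for the other player. For $1\le i\le N$, a position is \textit{$i$-ready} if:
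\begin{itemize}
\item the picked vertices are exactly those of $V_0\cup\cdots\cup V_{i-1}$, and $P$ is to move;
\item $P$ owns $b_{i-1}$ and $Q$ owns $c_{i-1}$;
\item all edges of $E_1\cup\cdots\cup E_{i-1}$ are dead.
\end{itemize}
The position of Proposition \ref{prop:main} is 1-ready. In an $i$-ready position, a move is \textit{regular} if it picks a vertex of $X_i$ and $P$ owns a vertex of $K_i$. Every other move is \textit{irregular}. In particular, all moves are irregular when $i=N$.

\begin{claim}\label{cl:regular}
Suppose that $P$ makes a regular move $x$ in an $i$-ready position, and let $x'$ be the other vertex of $X_i$. Then the next four moves are forced: $Q$ picks $x'$, $P$ picks $a_i$, $Q$ picks $b_i$, and $P$ picks $c_i$. The resulting position is $(i+1)$-ready.
\end{claim}

\begin{proof}
These five moves pick the vertices of $V_i$. The edges of $E_j$ are dead for $j<i$, and by $(\ast)$ they contain at most one picked vertex for $j>i$. So only $E_i$ can produce a threat, and the sequence runs as follows.
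\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|l|}
\hline
 & Move & Family now dead & Threat after the move\\
\hline
1 & $P$ picks $x$ & & $P$ threatens $x'$, by $\{x,x',w\}$ for a key $w$ that $P$ owns\\
2 & $Q$ picks $x'$ & $G_i$ & $Q$ threatens $a_i$, by $\{c_{i-1},a_i,x'\}$\\
3 & $P$ picks $a_i$ & $A_i$ & $P$ threatens $b_i$, by $\{a_i,b_i,x\}$\\
4 & $Q$ picks $b_i$ & $B_i$ & $Q$ threatens $c_i$, by $\{c_{i-1},c_i,b_i\}$\\
5 & $P$ picks $c_i$ & $C_i$ & none\\
\hline
\end{tabular}
\end{center}
There are no other threats. Indeed, no player owns two vertices of an edge of $G_i$, $A_i$, $B_i$ or $C_i$ before move 1, 2, 3 or 4 respectively. That move creates only the threat shown, and the next move kills the whole family. Hence, at each of moves 2 to 5, the player to move faces a threat and has none, so the move is forced. At the end, all of $E_i$ is dead, $Q$ owns $b_i$, $P$ owns $c_i$, and $Q$ is to move. As $Q$ leads Phase $i+1$, the position is $(i+1)$-ready.
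\end{proof}

\subsection{Optimality of regular play}

\begin{claim}\label{cl:irregular}
If $P$ makes an irregular move in an $i$-ready position, then $Q$ can win in two moves.
\end{claim}

\begin{proof}
Let $v$ be the vertex that $P$ picks. Before this move, by $(\ast)$, an edge that is not dead contains at most one picked vertex. If this vertex belongs to $P$, then the edge is in $G_j$ for some $j\ge i$ and the vertex is its key, because $c_{i-1}$ belongs to $Q$ and $c_i,c_{i+1},\ldots$ are unpicked. So picking $v$ does not win. It creates a threat only if $v\in X_j$ for some $j\geq i$ such that $P$ owns a vertex of $K_j$, and the only threatened vertex is then the other vertex of $X_j$. Since the move is irregular, this requires $j>i$. Thus $P$ threatens at most one vertex, and if there is one, both it and $v$ lie in $Y_i$.

Now $Q$, who owns $c_{i-1}$, uses the trap-edges $\{c_{i-1},a_i,w\}$ and $\{c_{i-1},c_i,w\}$ with $w\in Y_i$.
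\begin{itemize}
\item If $v\in\{a_i,c_i\}$, then $P$ has no threat. Player $Q$ picks the other vertex of $\{a_i,c_i\}$, and threatens both vertices of $X_{N+1}$.
\item Otherwise, $Q$ picks a vertex of $Y_i$: the one that $P$ threatens if there is one, or else an unpicked vertex of $X_{N+1}$. Then $Q$ threatens both $a_i$ and $c_i$.
\end{itemize}
In both cases, $P$ is left with no threat and faces two, so $Q$ wins on the following move.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Claims \ref{cl:regular} and \ref{cl:irregular}, a player who makes an irregular move or ignores a forced move loses. Until this happens, the game goes through the phases in order. If $K_i=\{b_{i-1}\}$, then both vertices of $X_i$ are regular moves for the leader of Phase $i$, and the opponent receives the one not chosen. Declare a literal true when Left owns it. Phases $1$ to $n$ are then exactly a play of the game on $\Phi$, with Left as Satisfier and Right as Falsifier. Later, Left has a regular move in Phase $n+2j-1$ if and only if $\Gamma_j$ is true, and Right has a regular move in each of her phases except Phase $N$.

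If $\Phi$ is true, then Left follows a winning strategy of Satisfier in the first $n$ phases, and he has a regular move in all his later phases. Right must therefore go wrong, in Phase $N$ at the latest, and Left wins. If $\Phi$ is false, then Right follows a winning strategy of Falsifier in the first $n$ phases, so that some clause $\Gamma_j$ is false. Left must go wrong in Phase $n+2j-1<N$ at the latest, and Right wins.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have obtained the hardness theorem of \cite{GS}, and its consequence for Maker-Maker positions, by repeating a single gadget. The games produced have only one blue edge of size 2, namely $X_1$, and they are never drawn under optimal play. The uniform treatment has a small cost in size: we use $O((n+m)^2)$ edges, where \cite{GS} uses $O(nm)$ for clauses of size 3.

Like the original proof, ours says nothing about starting positions of the Maker-Maker game on 3-uniform hypergraphs. On the empty board $H$, Left wins whatever $\Phi$ is, by picking $c_0$ and then using the trap-edges as in Claim \ref{cl:irregular}. Extending the method to starting positions would require a way to set up the first trap that the first player cannot take over.

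\end{document}
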